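# On rectifiable measures in Carnot groups: failure of Preiss's theorem for the Korányi distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preiss proved that a measure on $\mathbb R^n$ with positive and finite density has only flat tangents almost everywhere. We show that this is false for the Korányi distance in every Carnot group of step two whose second layer has dimension at least three, for instance in the quaternionic Heisenberg groups. The obstruction is an explicit rational curve. It is an isometric copy of $(\mathbb R,|\cdot|^{1/2})$, it is asymptotic to a vertical line, and it is not a line.

We also prove that the failure is unstable. Every group of step two carries polynomial distances, arbitrarily close to the Korányi one, for which all uniform measures of all dimensions are flat.

## 1 Introduction

In Euclidean spaces, rectifiability can be read from the measure of small balls alone.

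**Theorem 1.1** (Marstrand [11], Preiss [17]). *Let $\phi$ be a nonzero Radon measure on $\mathbb R^n$ such that $\lim_{r\to0}r^{-h}\phi(B(x,r))$ exists in $(0,\infty)$ for $\phi$-almost every $x$. Then $h$ is an integer and $\phi$ is $h$-rectifiable.*

The proof has three steps.

1. Almost everywhere the tangent measures are uniform, and at least one of them is flat.
2. All of them are flat. This is the deepest step. It rests on the fact that a uniform measure which is flat at infinity is flat; see [17], and [16] for a recent proof.
3. The Marstrand–Mattila criterion turns flat tangents into rectifiability.

The following notions, introduced by Merlo [13], carry this scheme to a Carnot group $\mathbb G$. Densities and tangents are recalled in Section 2.2.

**Definition 1.1.** A Radon measure $\phi$ on $\mathbb G$ is *$\mathscr P^*_h$-rectifiable* if, at $\phi$-almost every point, its lower and upper $h$-densities are positive and finite and all its tangents are Haar measures of homogeneous subgroups. It is *$\mathscr P_h$-rectifiable* if the subgroup depends only on the point.

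The third step asks whether $\mathscr P_h^*$ implies $\mathscr P_h$, and it does not depend on the distance. It was carried out in codimension one by Merlo [13], and for tangents with a normal complement by Antonelli and Merlo [1].

The first two steps do depend on the distance, and the Korányi distance has been the model case. In the Heisenberg groups, Chousionis and Tyson [5] carried out the first step, and Merlo [12] the second in codimension one. In $\mathbb H^1$ the existence of the density gives flat tangents in every dimension [1, 4, 12, 13]. Merlo, Mourgoglou and Puliatti [14] proved the codimension-one analogue in the parabolic space.

The closest earlier counterexample that we know is also in [14]. It concerns the box norm of the parabolic plane, whose unit ball has flat faces. It leaves open whether density implies flatness for the Korányi distance, whose fourth power is a polynomial.

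### 1.1 Results

Let $\mathbb G=V_1\oplus V_2$ be a Carnot group of step two, with the Korányi distance normalized as in Section 2.1. On groups of Heisenberg type this is the usual one. We first show that the rigidity behind the second step fails.

**Theorem 1.2** (A non-flat uniform measure that is flat at infinity). *If $\dim V_2\ge3$, there is a rational curve $\gamma:\mathbb R\to\mathbb G$ with*
$$d(\gamma(s),\gamma(t))=|t-s|^{1/2}\qquad\text{for all }s,t,$$
*which stays at bounded distance from a vertical line and is not a coset of a subgroup. The measure $\gamma_\#\mathcal L^1$ is $2$-uniform and flat at infinity, but it is not flat.*

By contrast, $2$-uniform measures are flat in $\mathbb R^n$ [17] and in $\mathbb H^1$ [4]. A non-flat uniform measure does not by itself contradict Preiss's theorem, since such measures exist in $\mathbb R^4$. This one does, and that is our main result.

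**Theorem 1.3** (Failure of Preiss's theorem). *Let $\dim V_2\ge3$, and let $h$ be even with $2\le h\le2\dim V_2-4$. There is a nonzero Radon measure $\phi$ on $\mathbb G$ such that:*

(i) *the $h$-density of $\phi$ for the Korányi distance exists and equals a positive constant $\phi$-almost everywhere;*

(ii) *at $\phi$-almost every point, $\phi$ has a non-flat tangent measure.*

*In particular, no restriction of $\phi$ to a set of positive measure is $\mathscr P^*_h$-rectifiable.*

This covers the quaternionic and octonionic Heisenberg groups and the free groups of step two and rank at least three. In these groups no Marstrand–Mattila criterion can lead to a Preiss theorem for the Korányi distance, because its hypothesis already fails.

The phenomenon disappears under an arbitrarily small change of the distance.

**Theorem 1.4** (Instability of the failure). *Let $\mathbb G$ be any Carnot group of step two, and let $\varepsilon>0$. There is a homogeneous norm $N$, a power of which is a polynomial, whose ratio with the Korányi norm lies in $[1-\varepsilon,1+\varepsilon]$, and for which the following hold for every $h\ge0$.*

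(i) *Every $h$-uniform measure is flat.*

(ii) *If a nonzero Radon measure has $h$-density, then $h$ is an integer and the measure is $\mathscr P^*_h$-rectifiable.*

We do not decide whether density implies flatness for the Korányi distance itself when $\dim V_2\le2$, which includes $\mathbb H^n$ for $n\geq 2$. Nor do we address the uniqueness of tangents in Theorem 1.4(ii).

Some ideas come from earlier work. Small horizontal loops are used to change the vertical velocity of curves in the work of Kozhevnikov [9] and of Antonelli and Young [2]. The iteration in Section 3 is in the style of Nash [15]. The analyticity of supports in Section 4 goes back to Kirchheim and Preiss [8], see also [5], and the blow-up used there is a smooth form of that of Magnani and Vittone [10].

## 2 Preliminaries

### 2.1 Carnot groups of step two

Let $V_1,V_2$ be Euclidean spaces, and let $\omega:V_1\times V_1\to V_2$ be bilinear and antisymmetric, with values spanning $V_2$. We endow $\mathbb G=V_1\oplus V_2$ with
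$$(x,z)\cdot(x',z')=(x+x',\,z+z'+2\omega(x,x')),\qquad\delta_r(x,z)=(rx,r^2z).$$
We rescale the scalar product of $V_2$ so that
$$\max\{|\omega(X,Y)|:X,Y\in V_1\text{ orthonormal}\}=1.\tag{2.1}$$

A *homogeneous norm* is a continuous function $N$, positive off the origin, with $N(\delta_rp)=rN(p)$, $N(p^{-1})=N(p)$ and $N(pp')\le N(p)+N(p')$. It induces the distance $d(p,p')=N(p^{-1}p')$, with closed balls $B(p,r)$.

The *Korányi norm* is $\|(x,z)\|=(|x|^4+|z|^2)^{1/4}$. Thus $\|(x,z)\|^2$ is the length of the vector $(|x|^2,z)\in\mathbb R\oplus V_2$. For a product, this vector is the sum of those of the two factors and of $2(\langle x,x'\rangle,\omega(x,x'))$. The last term has length at most $2|x||x'|$ whenever $|\omega(x,x')|\le|x\wedge x'|$. This is Cygan's proof [6] of the triangle inequality.

A subspace $W_1\oplus W_2$ with $W_i\subseteq V_i$ is *graded*, and its *homogeneous dimension* is $\dim W_1+2\dim W_2$. It is a *homogeneous subgroup* if $\omega(W_1,W_1)\subseteq W_2$. Coordinates on $V_i$ have weight $i$, and $\mathrm{wt}\,\beta$ denotes the weighted length of a multi-index $\beta$.

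### 2.2 Densities and tangents of Radon measures

A Radon measure $\phi$ *has $h$-density* if $\Theta^h(\phi,p)=\lim_{r\to0}r^{-h}\phi(B(p,r))$ exists in $(0,\infty)$ for $\phi$-almost every $p$. The lower and upper densities are the corresponding lower and upper limits.

Put $T_{p,r}\phi(E)=\phi(p\cdot\delta_rE)$. The *tangents* of $\phi$ at $p$ are the weak limits of $r_i^{-h}T_{p,r_i}\phi$ with $r_i\to0$.

A nonzero measure $\mu$ is *$h$-uniform* if, for some $c>0$, we have $\mu(B(p,r))=cr^h$ for all $p\in\operatorname{supp}\mu$ and $r>0$. It is *flat* if it is a left translate of a Haar measure of a homogeneous subgroup. It is *flat at infinity* if $r^{-h}T_{0,r}\mu$ converges to a flat measure as $r\to\infty$.

The Lebesgue differentiation theorem holds for measures with $h$-density [7, Section 3.4]. Hence restricting such a measure to a Borel set does not change its tangents at almost every point of that set.

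**Proposition 2.1.** *If $\phi$ has $h$-density, then at $\phi$-almost every point it has tangents, and they are all $h$-uniform.*

*Proof.* Existence follows from weak compactness. Countably many sets $E$ cover $\phi$-almost all of $\mathbb G$, on each of which $\Theta^h(\phi,\cdot)$ is continuous and the limit defining it is uniform. Let $p$ be a density point of such a set, and let $r_i^{-h}T_{p,r_i}\phi\rightharpoonup\nu$. Every $p'\in\operatorname{supp}\nu$ is a limit of points $\delta_{1/r_i}(p^{-1}p_i)$ with $p_i\in E$. Hence $\nu(B(p',r))=\Theta^h(\phi,p)r^h$ for all $r>0$. ∎

## 3 Measures with density and non-flat tangents

In this section $d$ is the Korányi distance and $\dim V_2\ge3$. We insert small copies of the curve $\gamma$ into a vertical segment at infinitely many scales, so that almost every point lies close to infinitely many of them. Each insertion changes the vertical velocity of the curve, and we restore it with small horizontal loops before the next one.

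### 3.1 Proof of Theorem 1.2

By (2.1) there are orthonormal $X,Y\in V_1$ with $|\omega(X,Y)|=1$. Choose orthonormal $e_0,e_1,e_2\in V_2$ with $\omega(X,Y)=(e_0-e_1)/\sqrt2$, and set
$$\gamma(t)=\Big(2^{1/4}\,\frac{X+tY}{1+t^2},\ \ te_0-\frac{2t\,e_1+\sqrt2\,e_2}{1+t^2}\Big).\tag{3.1}$$

Write $\gamma(s)^{-1}\gamma(t)=(x,z)$ and $\Delta=(1+s^2)(1+t^2)$. We have
$$\frac1{1+t^2}-\frac1{1+s^2}=-\frac{(t-s)(s+t)}\Delta,\qquad\frac t{1+t^2}-\frac s{1+s^2}=\frac{(t-s)(1-st)}\Delta,$$
and $(s+t)^2+(1-st)^2=\Delta$. Therefore $|x|^2=\sqrt2\,(t-s)^2/\Delta$.

The group law contributes $-2\sqrt2\,(t-s)\,\omega(X,Y)/\Delta=2(t-s)(e_1-e_0)/\Delta$ to $z$. Hence
$$z=\frac{t-s}\Delta\Big((\Delta-2)e_0+2st\,e_1+\sqrt2\,(s+t)e_2\Big).$$
Since $(\Delta-2)^2+4s^2t^2+2(s+t)^2=\Delta^2-2(t-s)^2$, we obtain
$$|x|^4+|z|^2=\frac{2(t-s)^4}{\Delta^2}+(t-s)^2-\frac{2(t-s)^4}{\Delta^2}=(t-s)^2.$$

Thus $\gamma_\#\mathcal L^1$ gives mass $2r^2$ to every ball of radius $r$ centred on the curve. Moreover
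$$\gamma(u)=(0,ue_0)\cdot b(u),\qquad|b(u)|\le\frac C{1+|u|},\qquad|b'(u)|\le\frac C{1+u^2},\tag{3.2}$$
so the blow-down is a Haar measure of $\mathbb Re_0$. The first component of $\gamma$ is bounded and not constant, so $\gamma(\mathbb R)$ is not a coset of a subgroup. ∎

### 3.2 Perturbations of curves

For a smooth curve $\Gamma=(x,z)$ we define its *vertical velocity* and its *distortion* by
$$\zeta_\Gamma=z'-2\omega(x,x'),\qquad D_\Gamma(s,t)=\Big|\frac{d(\Gamma(s),\Gamma(t))^2}{|t-s|}-1\Big|.$$
The definition of $D_\Gamma$ makes sense for any curve. For a smooth one, $D_\Gamma(s,t)\to\big||\zeta_\Gamma(t)|-1\big|$ as $s\to t$.

Fix a smooth function $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. For $T\ge1$, let $b_T$ be the $4T$-periodic function that equals $\chi(u/T)b(u)$ on $[-2T,2T]$. Set $\gamma_T(u)=(0,ue_0)\cdot b_T(u)$.

**Lemma 3.1.** *There is a constant $C_1$ such that $D_{\gamma_T}\le C_1/T$ for all $T\ge1$.*

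*Proof.* Let $\gamma_T(u)^{-1}\gamma_T(u')=(x,z)$. Since $b_T$ is bounded, the vector $(|x|^2,z)$ differs from $(0,(u'-u)e_0)$ by at most $C|b_T(u')-b_T(u)|$. This settles the case $|u'-u|\ge T/4$.

If $|u'-u|<T/4$, there are two possibilities. Either $u$ and $u'$ lie in the same interval $[-T/2,T/2]+4Tm$, $m\in\mathbb Z$, where the distortion vanishes by Theorem 1.2. Or the segment between them avoids $(-T/4,T/4)+4T\mathbb Z$, and then $|b_T'|\le C/T^2$ on it by (3.2). ∎

**Definition 3.1.** Let $\Gamma:[0,1]\to\mathbb G$ be smooth, and let $a:[0,1]\times\mathbb R\to\mathbb G$ be smooth and periodic in the second variable. The *perturbation* of $\Gamma$ by $a$ at scale $\ell>0$, and its *model* at $t$, are the curves
$$\Gamma^\ell(t)=\Gamma(t)\cdot\delta_{\sqrt\ell}\,a(t,t/\ell),\qquad m_t(u)=(0,u\,\zeta_\Gamma(t))\cdot a(t,u).$$
The perturbation has *order $\eta$* if $D_{m_t}\le\eta$ for all $t$.

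**Lemma 3.2.** *As $\ell\to0$ the following hold, with constants depending on $\Gamma$ and $a$.*

(i) $d(\Gamma^\ell(t),\Gamma(t))=O(\sqrt\ell)$.

(ii) *Put $u=t/\ell$. Uniformly in $t$ and for bounded $v$, with a Euclidean error term,*
$$\delta_{1/\sqrt\ell}\big(\Gamma^\ell(t)^{-1}\Gamma^\ell(t+\ell v)\big)=m_t(u)^{-1}m_t(u+v)+O(\sqrt\ell\,|v|).$$
*In particular $\zeta_{\Gamma^\ell}(t)=\zeta_{m_t}(u)+O(\sqrt\ell)$.*

(iii) *Suppose that the perturbation has order $\eta$, and let $\epsilon>0$. There is $L$ such that, for all small $\ell$,*
$$D_{\Gamma^\ell}(s,t)\le D_\Gamma(s,t)+\epsilon\ \text{ if }|t-s|\ge L\ell,\qquad D_{\Gamma^\ell}(s,t)\le\eta+\epsilon\ \text{ if }|t-s|\le L\ell.$$

*Proof.* Item (i) holds because $a$ is bounded.

The left side in (ii) equals $a(t,u)^{-1}\cdot g\cdot a(t+\ell v,u+v)$, where
$$g=\delta_{1/\sqrt\ell}\big(\Gamma(t)^{-1}\Gamma(t+\ell v)\big)=(0,v\,\zeta_\Gamma(t))+O(\sqrt\ell\,|v|).$$
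Also $a(t+\ell v,\cdot)=a(t,\cdot)+O(\ell|v|)$, and the product is Lipschitz on bounded sets. This gives the expansion. Dividing its second component by $v$ and letting $v\to0$ gives the formula for $\zeta_{\Gamma^\ell}$.

We have $d(\Gamma(s),\Gamma(t))\le C|t-s|^{1/2}$. So for $|t-s|\ge L\ell$ and $L\geq 1$, item (i) shows that the distortion changes by $O(L^{-1/2})$. This determines $L$. For $|t-s|\le L\ell$, use (ii) and the fact that $\|\cdot\|^2$ is Lipschitz on bounded sets. ∎

**Lemma 3.3** (Restoring the velocity). *There is $C_2=C_2(\mathbb G)$ with the following property. Suppose that $\big||\zeta_\Gamma|-1\big|\le\eta\le1/2$, and let $\eta'>0$. Then finitely many successive perturbations of order $C_2\eta$ lead from $\Gamma$ to a curve with $|\zeta-e_0|\le\eta'$. The only requirement on each scale is that it be small enough in terms of the previous choices.*

*Proof.* Let $X',Y'\in V_1$ be orthonormal, and let $\rho:[0,1]\to\mathbb R$ be smooth. Take
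$$a(t,u)=\big(\rho(t)(X'\cos u+Y'\sin u),\,0\big).$$
If $m_t(u)^{-1}m_t(u+v)=(x,z)$, then
$$|x|^2=2\rho^2(1-\cos v),\qquad z=v\,\zeta_\Gamma(t)-2\rho^2\sin v\ \omega(X',Y').$$
So this perturbation has order $\sup\big||\zeta_\Gamma|-1\big|+2\sup\rho^2$. By Lemma 3.2(ii) it adds $-2\rho^2\omega(X',Y')+O(\sqrt\ell)$ to the vertical velocity.

Choose orthonormal pairs whose values under $\omega$ form a basis of $V_2$, and list each pair in both orders as $(X_i,Y_i)$. Every smooth $\xi:[0,1]\to V_2$ with $|\xi|\le\eta$ can be written as
$$\xi=-2\sum_i\rho_i^2\,\omega(X_i,Y_i),\qquad\rho_i\text{ smooth},\qquad\rho_i^2\le C\eta.$$
Indeed, adding the same constant to the coefficients of two opposite vectors makes both coefficients strictly positive. Thus a bounded number of perturbations adds $\xi$ to the vertical velocity, up to an arbitrarily small error.

The shell $\{||\zeta|-1|\le\eta\}$ is path connected and $[0,1]$ is contractible. Hence there is a finite chain of smooth maps into the shell, from $\zeta_\Gamma$ to the constant $e_0$, whose consecutive differences are at most $\eta$. Apply the previous paragraph to each difference. ∎

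### 3.3 Proof of Theorem 1.3

**Step 1: construction.** Let $T_j=T_0+j$ with $T_0$ large, and start from $\Gamma_0(t)=(0,te_0)$, $t\in[0,1]$. Stage $j\ge1$ begins with a curve satisfying $|\zeta-e_0|\le1/T_j$, and it has two parts.

First we perturb by $a(t,u)=b_{T_j}(u)$. We call this an *insertion* and denote its scale by $\lambda_j$. The increments of its models satisfy
$$m_t(u)^{-1}m_t(u+v)=\gamma_{T_j}(u)^{-1}\gamma_{T_j}(u+v)+\big(0,\,v(\zeta(t)-e_0)\big).\tag{3.3}$$
By Lemma 3.1 the insertion has order $(C_1+1)/T_j$. For small $\lambda_j$, the new curve satisfies $\big||\zeta|-1\big|\le(C_1+2)/T_j$.

Then we use Lemma 3.3 to reach $|\zeta-e_0|\le1/T_{j+1}$.

Number all the perturbations consecutively. They produce curves $\Gamma_k$, with scales $\ell_k$ and orders $\eta_k\to0$. We have $\eta_k\le1/4$ if $T_0$ is large. Put $\epsilon_k=2^{-k-2}$ and
$$A_j=\{t\in[0,1]:\operatorname{dist}(t/\lambda_j,4T_j\mathbb Z)\le1\}.$$
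We take each scale so small that the following conditions hold.

(a) Lemma 3.2(iii) holds for the $k$-th perturbation with $\epsilon_k$ and some $L_k$, and $L_k\ell_k\le2^{-k}$.

(b) $\sup_td(\Gamma_k(t),\Gamma_{k-1}(t))\le2^{-k}\sqrt{\ell_i}$ for all $i<k$.

(c) For the $j$-th insertion, the error in Lemma 3.2(ii) is at most $1/j$ when $|v|\le j$.

(d) $|E\cap A_j|\ge|E|/(3T_j)$ for each of the sets $E=[0,1]\setminus(A_i\cup\dots\cup A_{j-1})$, $i\le j$.

Condition (d) can be met because each $E$ is a finite union of intervals, while $A_j$ occupies the proportion $1/(2T_j)$ of each period.

By (b), the curves $\Gamma_k$ converge uniformly to a curve $\Gamma$. Let $\phi=\Gamma_\#(\mathcal L^1\llcorner[0,1])$.

**Step 2: the density exists.** Given $s\ne t$, let $k$ be the last index with $|t-s|\le L_k\ell_k$. By (a),
$$D_\Gamma(s,t)\le\eta_k+\sum_{i\ge k}\epsilon_i.$$
If there is no such index, then $D_\Gamma(s,t)\le\sum_i\epsilon_i$, because $D_{\Gamma_0}=0$. Hence $D_\Gamma\le1/2$ everywhere, and $D_\Gamma(s,t)\to0$ uniformly as $|t-s|\to0$. It follows that $\Theta^2(\phi,\Gamma(t))=2$ for every $t\in(0,1)$.

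**Step 3: non-flat tangents.** By (d), for every $i$,
$$\Big|[0,1]\setminus\bigcup_{j\ge i}A_j\Big|\le\prod_{j\ge i}\Big(1-\frac1{3T_j}\Big)=0.$$
So almost every $t\in(0,1)$ belongs to infinitely many $A_j$. Fix such a $t$. Along a subsequence, $t/\lambda_j$ is congruent modulo $4T_j$ to some $u_j\in[-1,1]$, and $u_j\to u$.

Suppose the $j$-th insertion is the $k$-th perturbation. Then (b) gives $\sup d(\Gamma,\Gamma_k)\le2^{-k}\sqrt{\lambda_j}$. Combine this with (c), with (3.3), and with the equality $\gamma_{T_j}=\gamma$ on $[-T_j/2,T_j/2]$. We obtain
$$\delta_{1/\sqrt{\lambda_j}}\big(\Gamma(t)^{-1}\Gamma(t+\lambda_jv)\big)\longrightarrow\gamma(u)^{-1}\gamma(u+v)$$
locally uniformly in $v$.

Since $D_\Gamma\le1/2$, the norm of the left side is at least $(|v|/2)^{1/2}$. So the push-forwards of $\mathcal L^1$ under these curves converge weakly. They are the measures $\lambda_j^{-1}T_{\Gamma(t),\sqrt{\lambda_j}}\phi$. Their limit is a left translate of $\gamma_\#\mathcal L^1$, which is not flat. This proves the theorem for $h=2$.

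**Step 4: higher dimensions.** Let $h=2+2m$ with $1\le m\le\dim V_2-3$. Choose an $m$-dimensional subspace $Z\subseteq V_2$ orthogonal to $\omega(X,Y)$. The quotient $\bar{\mathbb G}=V_1\oplus Z^\perp$ satisfies (2.1), and its second layer has dimension at least three. Let $\bar\phi$ be the measure constructed above on $\bar{\mathbb G}$, and put $\phi=\bar\phi\otimes\mathcal L^m\llcorner Z$.

Denote by $\bar p$ the projection of $p$ and by $\bar d$ the Korányi distance of $\bar{\mathbb G}$. Since Lebesgue measure on $Z$ is translation invariant,
$$\phi(B(p,r))=c_m\int\big(r^4-\bar d(\bar p,\cdot)^4\big)_+^{m/2}\,d\bar\phi,\qquad r^{-h}T_{p,r}\phi=\big(r^{-2}T_{\bar p,r}\bar\phi\big)\otimes\mathcal L^m.$$
The first identity and Step 2 give (i). The second identity and Step 3 give (ii), because a homogeneous subgroup projects onto a homogeneous subgroup. The last assertion of the theorem follows from the locality of tangents. ∎

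## 4 Distances for which all uniform measures are flat

In this section $\mathbb G$ is any Carnot group of step two. Near a smooth point of its support, a uniform measure solves infinitely many differential equations, one for each power of the radius. By Noetherianity, only finitely many of their linearizations are independent. For a generic polynomial norm, this dependence must persist when the norm is varied. We show that it cannot, unless the measure is flat.

### 4.1 A family of polynomial norms

Let $A_1,A_2$ be invertible linear maps of $V_1,V_2$ with $\|A_2\|<\|A_1^{-1}\|^{-2}$, and put $Q_A(x,z)=|A_1x|^4+|A_2z|^2$. Then $|A_2\omega(x,x')|\le|A_1x\wedge A_1x'|$. By Cygan's argument, $Q_A^{1/4}$ is a homogeneous norm.

These pairs $(A_1,A_2)$ form an open set with the identity in its closure. So the $Q_A$ span the space $\mathcal E_1$ of sums of a quartic form in $x$ and a quadratic form in $z$. Let $\mathcal U$ be the interior of the convex cone they generate. The Korányi polynomial lies in $\overline{\mathcal U}$.

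Let $\mathcal E_k$ be the span of the products of $k$ elements of $\mathcal E_1$. Its elements are homogeneous of degree $4k$, and they are *even*, by which we mean even in $x$ and even in $z$. In any coordinates adapted to the layers, $\mathcal E_k$ is spanned by monomials.

Let $\mathcal C_k$ be the set of positive combinations of powers $Q^k$ with $Q\in\mathcal U$. By polarization it spans $\mathcal E_k$. If $P\in\mathcal C_k$, then $N=P^{1/4k}$ is a homogeneous norm, by Minkowski's inequality. Moreover, the restriction of $P$ to each layer has positive definite Hessian off the origin.

Fix $Q_*\in\mathcal U$ close to the Korányi polynomial, a dense sequence $(q_i)$ in the unit ball of $\mathcal E_1$, and a small $\tau>0$. The set $\mathcal K=Q_*+\tau\sum_i2^{-i}[-q_i,q_i]$ is then a convex body in $\mathcal U$. Put
$$N_\infty^4=\max_{Q\in\mathcal K}Q=Q_*+\tau\sum_i2^{-i}|q_i|,\qquad P_k=\int_{\mathcal K}Q^k\,dQ.$$

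A linear functional that is nonnegative on $\mathcal C_k$ and nonpositive at $P_k$ vanishes on $Q^k$ for all $Q\in\mathcal K$, and hence on $\mathcal E_k$. So $P_k$ is an interior point of $\mathcal C_k$. Therefore
$$\mathcal O_k=\{P\in\operatorname{int}\mathcal C_k:|P/P_k-1|<1/k\ \text{ on }\mathbb G\setminus\{0\}\}$$
is a nonempty open subset of $\mathcal E_k$.

By the Cauchy–Schwarz inequality, the ratios $P_{k+1}/P_k$ increase with $k$, and their pointwise limit is $N_\infty^4$. By Dini's theorem the convergence is uniform on the Euclidean unit sphere. Hence, uniformly on that sphere and over $P\in\mathcal O_k$,
$$P^{1/4k}\to N_\infty,\qquad P_{k-l}/P\to N_\infty^{-4l}\quad\text{for each fixed }l.\tag{4.1}$$

Theorem 1.4 will follow from the next statement.

**Theorem 4.1.** *For all large $k$ and almost every $P\in\mathcal O_k$, every uniform measure for the norm $P^{1/4k}$ is flat.*

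The corners of $N_\infty$ serve the following purpose.

**Lemma 4.2.** *Let $V$ be a graded subspace with $\dim V\ge2$, and let $\psi_0,\dots,\psi_L$ be polynomials on $V$. If $\sum_e\psi_eN_\infty^{-e}=0$ on $V\setminus\{0\}$, then all $\psi_e$ vanish.*

*Proof.* Suppose not. Among the nontrivial equations of this kind that hold on some open subset of $V\setminus\{0\}$, take one of least degree in $N_\infty^{-1}$. Its derivative with respect to that variable does not vanish identically on the subset. By the implicit function theorem, $N_\infty|_V$ is smooth on some ball $\Omega\subseteq V\setminus\{0\}$.

The values of the elements of $\mathcal E_1$ determine $(x,z)$ up to the signs of $x$ and $z$. Since $\dim V\ge2$, some ratio $q/Q_*$ with $q\in\mathcal E_1$ is not constant on $\Omega$. Hence some $q-cQ_*$ has a zero in $\Omega$ at which its differential along $V$ is nonzero. By density, so does some $q_i$.

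At this zero, in a suitable direction, the symmetric second difference of $|q_i|$ with step $t$ is at least $c'|t|$, with $c'>0$. The second differences of all the functions $|q_{i'}|$ are at least $-Ct^2$. So $N_\infty^4|_V$ is not smooth there, a contradiction. ∎

Given a graded subspace $V$, take orthonormal coordinates $(v,w)$ adapted to the layers, with $V=\{w=0\}$. A *polynomial distribution on $V$ of complexity $L$* is a functional
$$\langle\nu,f\rangle=\sum_{|\alpha|,|\beta|\le L}c_{\alpha\beta}\int_Vv^\beta\,\partial_w^\alpha f(v,0)\,dv.$$
Its *component of degree $j$* is the sum of the terms with $\mathrm{wt}\,\beta-\mathrm{wt}\,\alpha=j$.

**Proposition 4.3** (Separation of degrees). *Given $L$, the following holds for all large $k$, all $P\in\mathcal O_k$ and all graded $V$ with $\dim V\ge2$. If a polynomial distribution $\nu$ on $V$ of complexity $L$ annihilates $\mathcal E_ke^{-P}$, then so does each of its components.*

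*Proof.* Discard two kinds of terms from $\nu$:

- those for which $v^\beta w^\alpha$ is not even;
- those for which no monomial of the form $v^{\beta'}w^\alpha$ belongs to $\bigcup_l\mathcal E_l$.

Each discarded term annihilates $\mathcal E_ke^{-P}$. For the first kind this follows by symmetry, and for the second by expanding the exponential. It suffices to show that nothing remains.

Suppose otherwise, and take $\alpha$ of maximal length with a nonzero remaining coefficient $\psi_\alpha=\sum_\beta c_{\alpha\beta}v^\beta$. Choose $v^{\beta'}w^\alpha\in\mathcal E_{l_0}$, where $\beta'$ and $l_0$ depend only on $\alpha$ and on the dimensions of the layers of $V$. Test $\nu$ against $v^{\beta'}w^\alpha ge^{-P}$. By the maximality of $\alpha$,
$$\int_V\psi\,g\,e^{-P}\,dv=0\qquad\text{for all }g\in\mathcal E_{k-l_0},\tag{4.2}$$
where $\psi=v^{\beta'}\psi_\alpha$ is a nonzero even polynomial of bounded degree.

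Assume that this happens for infinitely many $k$. After normalizing $\psi$ and passing to a subsequence, we may suppose that $l_0$ is constant and that $(V,\psi)$ converges. We denote the limit again by $(V,\psi)$, so $\psi\ne0$. Let $h$ be the homogeneous dimension of $V$, and let $\psi_e$ be the part of $\psi$ of degree $e$.

In (4.2) take $g=fP_{k-l_0-l}$, with $f\in\mathcal E_l$ fixed. Use polar coordinates for the dilations, over the Euclidean unit sphere $S$ of $V$, with polar measure $\sigma$. The radial integral of the part of degree $e$ gives the factor $\frac1{4k}\Gamma\big(1+\frac{h+e-4l_0}{4k}\big)$, where $\Gamma$ is now Euler's function. Multiply by $4k$ and let $k\to\infty$. By (4.1),
$$\int_S\Big(\sum_e\psi_eN_\infty^{-e}\Big)\,\big(fN_\infty^{-4l}\big)\,N_\infty^{-h}\,d\sigma=0.$$

The functions $fN_\infty^{-4l}$, with $f\in\mathcal E_l$ and $l\ge1$, span an algebra. It vanishes at no point of $S$, and it separates the points of $S$ up to the signs of $x$ and $z$. By the Stone–Weierstrass theorem it is dense in the even continuous functions on $S$.

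Hence $\sum_e\psi_eN_\infty^{-e}=0$ on $S$, and by homogeneity on $V\setminus\{0\}$. This contradicts Lemma 4.2. ∎

### 4.2 Uniform measures near a smooth point

Let $P\in\mathcal C_k$, and let $\mu$ satisfy $\mu(B(p,r))=r^h$ on its support $\Sigma$, for the norm $N=P^{1/4k}$. If $h=0$, then $\mu$ is a Dirac mass, which is flat. So we assume $h>0$.

**Lemma 4.4.** (i) *Near some point, $\Sigma$ coincides with an analytic submanifold $M$ of dimension $n\ge1$.*

(ii) *If $\Sigma$ contains a nonempty open piece of a coset $p\mathbb V$, where $\mathbb V$ is a homogeneous subgroup of homogeneous dimension $h$, then $\mu$ is flat.*

*Proof.* For $s>0$ let
$$G_s(p)=s^{h/4k}\int e^{-sP(p^{-1}p')}\,d\mu(p').$$
The polynomial $P(p^{-1}p')-P(p')$ has weighted degree less than $4k$ in $p'$. So the integral converges locally uniformly for complex $p$, and $G_s$ is analytic. On $\Sigma$ it equals a constant $c>0$ independent of $s$. Off $\Sigma$ it tends to $0$ as $s\to\infty$. Hence $\Sigma=\bigcap_s\{G_s=c\}$.

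(i) Choose an analytic submanifold $M$, covered by one chart and of least dimension, that contains a nonempty relatively open part $\Sigma'$ of $\Sigma$. Suppose some derivative along $M$ of some $G_s-c$ is nonzero at a point of $\Sigma'$, and take one of least order. A derivative of order one less then vanishes on $\Sigma'$ and cuts out a hypersurface of $M$ near that point. This contradicts minimality.

By analyticity, $G_s=c$ on $M$ near $\Sigma'$, so $M=\Sigma$ there. Since $\mu$ has no atoms, $n\ge1$.

(ii) By analyticity, $p\mathbb V\subseteq\Sigma$. Let $\mu'$ be the translated Haar measure on $p\mathbb V$ that gives mass $r^h$ to the balls of radius $r$ centred on $p\mathbb V$. Differentiation of measures in the doubling space $(\Sigma,d,\mu)$ gives $\mu'=\mu\llcorner p\mathbb V$. Since $\mu(B(p,r))=\mu'(B(p,r))$ for all $r$, we get $\mu=\mu'$. ∎

Let $T_y\subseteq V_1\oplus V_2$ be the tangent space of $M$ at $y$, translated to the origin. Shrink $M$ so that $\dim(T_y\cap V_1)$ is constant, and identify $M$ with an open set $U\subseteq\mathbb R^n$ through a chart.

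Choose a frame $Z_1,\dots,Z_n$ of $M$, with left-translated values $\xi_a(y)\in T_y$, such that the first few $\xi_a$ form a basis of $T_y\cap V_1$. Give these indices the weight $d_a=1$ and the others the weight $d_a=2$. This defines dilations $\delta_r$ on $\mathbb R^n$. Let $\bar\xi_a$ be the $V_{d_a}$-component of $\xi_a$. The map $\Lambda_yv=\sum_av_a\bar\xi_a(y)$ is injective, and its image $V(y)$ is graded.

Let $\Phi_y(v)$ be the time-one flow of $\sum v_aZ_a$ from $y$, and put
$$\Psi_y(v)=y^{-1}\Phi_y(v),\qquad\Psi_y^r(v)=\delta_{1/r}\Psi_y(\delta_rv).$$
Then $\Psi^r_y(v)$ is the endpoint of the curve in $\mathbb G$ that starts at $0$ and has left-translated velocity
$$\sum_av_a\,r^{d_a}\delta_{1/r}\,\xi_a\big(\Phi_y(t\,\delta_rv)\big),\qquad t\in[0,1].$$
This velocity is smooth up to $r=0$. Hence so is $\Psi_y^r$, and $\Psi^0_y=\Lambda_y$.

It follows that $N(\Psi_y(v))$ is comparable to a homogeneous gauge of $v$, for small $v$. Moreover, locally uniformly in $y$,
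$$\mathcal L^n(U\cap B(y,r))=\frac{r^{h'}}{\theta(y)}\,(1+o(1)),\qquad\frac1{\theta(y)}=|\det Z(y)|\;\mathcal L^n\{P\circ\Lambda_y\le1\},$$
where $h'=\sum d_a$. The function $\theta$ is smooth, because $\mathcal L^n\{P\circ\Lambda_y\le1\}$ is a constant multiple of $\int e^{-P\circ\Lambda_y}$.

For $\varphi\in C_c(U)$, integrate $\varphi(y)\mathbf 1_{\{d(y,y')\le r\}}$ against $dy\,d\mu(y')$ in the two orders. This gives
$$r^h\int\varphi\,dy=r^{h'}\Big(\int\varphi\,\theta^{-1}d\mu+o(1)\Big).$$
Therefore $h=h'$, and $\mu=\theta\,dy$ on $U$.

Put $\theta_y(v)=\theta(\Phi_y(v))\,|\det D\Phi_y(v)|$. For a Schwartz function $f$, define
$$\langle\nu_j(y),f\rangle=\frac1{j!}\int_{\mathbb R^n}\partial_r^j\Big|_{r=0}\Big[f(\Psi_y^r(v))\,\theta_y(\delta_rv)\Big]\,dv.\tag{4.3}$$
Within the chart, the $r$-derivatives of $\Psi^r_y(v)$ grow polynomially in $v$. The part of $\mu$ outside the chart contributes $O(r^m)$ for every $m$ to the integral below. So Taylor's formula gives the asymptotic expansion
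$$r^{-h}\int f\,dT_{y,r}\mu\sim\sum_{j\ge0}r^j\langle\nu_j(y),f\rangle.$$
For $f=e^{-P}$ the left side does not depend on $r$. Hence
$$E_j(y):=\langle\nu_j(y),e^{-P}\rangle=0\qquad\text{for all }y\in U\text{ and }j\ge1.\tag{4.4}$$

Expanding (4.3) gives a finite sum
$$\langle\nu_j(y),f\rangle=\sum_{\substack{|\alpha|\le j\\ \mathrm{wt}\,\beta-\mathrm{wt}\,\alpha=j}}c_{\alpha\beta}(y)\int v^\beta\,(\partial^\alpha f)(\Lambda_yv)\,dv.\tag{4.5}$$
We record two consequences.

**(A)** Each derivative $\partial_y^\sigma\nu_j(0)$ is a polynomial distribution on $V(0)$. It has only a component of degree $j$, and its complexity is bounded in terms of $j$ and $\sigma$. To see this, differentiate (4.5), note that $\Lambda_y$ preserves weights, and integrate by parts along $V(0)$.

**(B)** The coefficients in (4.5) are universal smooth functions of a finite jet at $y$ of $\mathbf u=(Z_a,\xi_a,\theta)$. The order of this jet does not depend on $k$. Thus $E_j=E_j(P,\mathbf u)$ is a nonlinear differential operator. It is defined for all $\mathbf u$ with the given weights such that $\det Z\ne0$ and $\Lambda$ is injective, whether or not $\mathbf u$ comes from a submanifold.

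Non-flatness is visible at a bounded order.

**Lemma 4.5.** *Suppose that $\mu$ is not flat. Then the chart can be chosen, with $0\in U$, so that there are a layer $V_i$, a linear form $\lambda$ on $V_i$, an integer $1\le e\le5$ and a polynomial $\pi\ne0$ with*
$$\lambda(\Psi_0^r(v))=r^e\pi(v)+O(r^{e+1}).$$
*If $n=1$, we can also require $i\ne h$.*

*Proof.* It suffices to find $y$ and $\lambda$ such that $\lambda$ vanishes on $V(y)$ and $\lambda\circ\Psi_y$ has a nonzero Taylor coefficient of order at most three. When $n=1$ we ask in addition that $i\ne h$. Suppose there are no such $y$ and $\lambda$.

*Case $n\ge2$.* We have
$$\Psi_y(v)=\sum_av_a\xi_a+\frac12\sum_{a,b}v_av_b\,Z_a\xi_b+O(|v|^3).$$
So $T_y=V(y)$, and $Z_a\xi_b+Z_b\xi_a\in T_y$. Since $[Z_a,Z_b]$ is tangent to $M$, we also have
$$Z_a\xi_b-Z_b\xi_a+[\xi_a,\xi_b]\in T_y.$$
If $d_a=d_b=1$, the $V_2$-component of this vector is $[\xi_a,\xi_b]$. Thus the graded space $T_y$ is a subalgebra.

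The two relations now give $Z_a\xi_b\in T_y$ for all $a,b$, so $T_y$ is locally constant. Hence $M$ contains an open piece of a coset, and $\mu$ is flat by Lemma 4.4(ii).

*Case $n=1$.* Here $h=d_1$. Normalize the frame by $P(\bar\xi)=1$ and the chart by $Z=\partial_y$. Then $\mu=dy/2$. Our assumption at first order gives $\xi\in V_h$.

If $h=2$, then $\Psi_y$ takes values in $V_2$. If $h=1$, its $V_2$-component is $\frac13v^3\omega(\xi,\xi')+O(v^4)$, and the cubic term vanishes by assumption. In both cases, the component of $\delta_{|v|^{-1/h}}\Psi_y(v)$ in $V_h$ is $\pm\int_0^1\xi(y+tv)\,dt$, and the other component is $O(v^2)$. Since $P$ is even, the latter contributes only $O(v^4)$ to $P$.

Let $H$ be the Hessian of $P|_{V_h}$ at $\xi(y)$. Differentiating $P(\xi)=1$ gives $dP(\xi')=0$ and $dP(\xi'')=-H(\xi',\xi')$. Hence
$$P(\Psi_y(v))=|v|^{4k/h}\Big(1-\frac{v^2}{24}H(\xi',\xi')+O(|v|^3)\Big).$$
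Since $H$ is positive definite, $\xi'(y)\ne0$ would give $\mu(B(y,r))>r^h$ for small $r$. So $\xi$ is locally constant, and $\mu$ is flat by Lemma 4.4(ii). ∎

### 4.3 Transversality and finiteness

**Lemma 4.6.** *Let $F(P,J)$ be a smooth map from an open subset of $\mathbb R^a\times\mathbb R^b$ to $\mathbb R^c$. For almost every $P$, we have $\operatorname{Im}\partial_PF\subseteq\operatorname{Im}\partial_JF$ at every zero $(P,J)$ of $F$.*

*Proof.* For each subset $I$ of the components of $F$, the points where $F_I=0$ and $dF_I$ is onto form a manifold. By Sard's theorem, almost every $P$ is a regular value of the projections of all these manifolds to $\mathbb R^a$.

At a zero $(P,J)$, choose $I$ so that $(dF_i)_{i\in I}$ is a basis of the span of all the $dF_i$. For each $\dot P$ there is then $\dot J$ with $dF_I(\dot P,\dot J)=0$, and hence $dF(\dot P,\dot J)=0$. ∎

**Lemma 4.7.** *For $j,k\ge1$, let $D_j^k$ be a linear differential operator from $\mathbb R^m$-valued functions to scalar functions, with smooth coefficients near $0\in\mathbb R^n$. Suppose that its order is bounded in terms of $j$ only. Then there is $j_0$ with the following property. For each $j>j_0$ there is $s$ such that, for infinitely many $k$, there are real numbers $c_{j'\sigma}$ with*
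$$(D_j^k\varphi)(0)=\sum_{j'\le j_0,\ |\sigma|\le s}c_{j'\sigma}\,\partial^\sigma(D_{j'}^k\varphi)(0)\qquad\text{for all smooth }\varphi.$$

*Proof.* Let $\mathbb F$ be the ultrapower of $\mathbb R$ along a nonprincipal ultrafilter on the indices $k$. Let $\mathcal D=\mathbb F[[y]]\langle\partial\rangle$ be the ring of differential operators with formal power series coefficients. It is left Noetherian, since its associated graded ring is a polynomial ring over $\mathbb F[[y]]$; see [3].

The Taylor coefficients of the operators $D_j^k$ define elements $D_j\in\mathcal D^m$. The submodule they generate is generated by $D_1,\dots,D_{j_0}$ for some $j_0$. So $D_j=\sum_{j'\le j_0}C_{j'}D_{j'}$, with $C_{j'}\in\mathcal D$ of order at most some $s$.

Apply this identity to monomials and evaluate at $0$. This gives the required formula over $\mathbb F$. It amounts to finitely many equations, since both sides depend only on a jet of $\varphi$ of bounded order. These equations therefore hold for a set of indices $k$ belonging to the ultrafilter, and such a set is infinite. ∎

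### 4.4 Proof of Theorems 4.1 and 1.4

*Proof of Theorem 4.1.* For each $k$ and each of the finitely many lists of weights $(d_a)$, apply Lemma 4.6 to
$$F(P,J)=\big(\partial^\sigma E_j(P,\mathbf u)(0)\big)_{1\le j\le k,\ |\sigma|\le k}.$$
Here $P\in\mathcal O_k$, and $J$ is a sufficiently long jet of $\mathbf u$ at $0$, as in (B). Call $P$ *regular* if the conclusion of that lemma holds for all lists of weights. Almost every $P\in\mathcal O_k$ is regular.

Suppose that for infinitely many $k$ some regular $P\in\mathcal O_k$ admits a non-flat uniform measure. For each such $k$, choose a chart as in Lemma 4.5. Passing to a subsequence, we may assume that $n$, the weights, $i$ and $e$ do not depend on $k$.

Let $D_j^k$ be the linearization of $E_j(P,\cdot)$ at $\mathbf u$. The derivative of $E_j$ with respect to $P$ in the direction $g\in\mathcal E_k$ is $-\langle\nu_j,ge^{-P}\rangle$. By (4.4) and regularity, for each $g\in\mathcal E_k$ there is $\varphi$ with
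$$\partial^\sigma(D_j^k\varphi)(0)=\langle\partial_y^\sigma\nu_j(0),ge^{-P}\rangle\qquad\text{for }1\le j\le k,\ |\sigma|\le k.\tag{4.6}$$

Let $j_0$ be given by Lemma 4.7. Fix an integer $l>j_0$, and put $j=4le/i$, so that $j>j_0$. Let $s$ be the corresponding bound in that lemma. By (4.6), for infinitely many $k$,
$$\langle\nu_j(0),ge^{-P}\rangle=\sum_{1\le j'\le j_0,\ |\sigma|\le s}c_{j'\sigma}\,\langle\partial_y^\sigma\nu_{j'}(0),ge^{-P}\rangle\qquad\text{for all }g\in\mathcal E_k.\tag{4.7}$$

Take $g=\lambda^{4l/i}Q_*^{k-l}\in\mathcal E_k$. By (4.3) and Lemma 4.5, the left side of (4.7) equals
$$\theta_0(0)\int\pi(v)^{4l/i}\,\big(Q_*^{k-l}e^{-P}\big)(\Lambda_0v)\,dv.$$
This number is strictly positive, because the exponent $4l/i$ is even. We now show that it vanishes.

Suppose $n\ge2$. By (A) and (4.7), the difference $\nu_j(0)-\sum c_{j'\sigma}\partial_y^\sigma\nu_{j'}(0)$ is a polynomial distribution on $V(0)$ that annihilates $\mathcal E_ke^{-P}$. Its complexity does not depend on $k$, and its component of degree $j$ is $\nu_j(0)$. For large $k$, Proposition 4.3 gives $\langle\nu_j(0),ge^{-P}\rangle=0$.

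Suppose $n=1$. Then $i\ne h$, so $g$ vanishes to order $4l/i>j_0$ on $V_h$. By (4.5), for $j'\le j_0$ and every $y$, the distribution $\nu_{j'}(y)$ is supported in $V_h$ and has order at most $j_0$. Hence the right side of (4.7) vanishes.

In both cases we have reached a contradiction. ∎

*Proof of Theorem 1.4.* Take $Q_*$ close enough to the Korányi polynomial, $\tau$ small and $k$ large. By (4.1), for every $P\in\mathcal O_k$ the ratio of $N=P^{1/4k}$ to the Korányi norm lies in $[1-\varepsilon,1+\varepsilon]$. Theorem 4.1 provides such a $P$ for which (i) holds.

If $\phi$ has $h$-density for this norm, then by Proposition 2.1 its tangents are $h$-uniform almost everywhere. They are therefore flat, and they contain the origin in their support. So they are Haar measures of homogeneous subgroups of homogeneous dimension $h$. This proves (ii). ∎
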